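\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\st}{\ ; \ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gev}{\mathscr{G}}
\newcommand{\vv}{\mathrm}

\title[Global Gevrey hypoellipticity via elliptic iterates]
{Global Gevrey hypoellipticity of invariant operators via elliptic iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $T$ be a compact real-analytic manifold and $G$ a compact Lie group.
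  Ara\'ujo, Ferra and Ragognette showed that a globally hypoelliptic
  real-analytic operator $P$ on $T \times G$, invariant under $G$ and
  elliptic in the directions of $T$, is globally Gevrey hypoelliptic of every
  order $s \geq 1$. We give a short proof. The operator $P$ intertwines two
  elliptic operators, and so a single induction reduces the result to the
  classical theorem of elliptic iterates.
\end{abstract}

\maketitle

\section*{Introduction}

A linear differential operator $P$ on a compact manifold is globally
hypoelliptic if a distribution $u$ is smooth whenever $Pu$ is. When the
manifold and the operator are real-analytic, one can ask the same with
real-analytic functions in place of smooth ones, or with the Gevrey classes
$\gev^s$. It is natural to look for conditions under which the smooth property
implies these others.

Symmetry supplies such a condition. Cordaro and Himonas~\cite{chim94} proved
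global analytic hypoellipticity for a class of H\"ormander operators on tori
whose coefficients depend on only some of the variables. More general group
actions were considered by Christ~\cite{christ94} and by Braun Rodrigues,
Chinni, Cordaro and Jahnke~\cite{brccj16}, and Gevrey versions on tori by
Himonas and Petronilho~\cite{hp06,petronilho09}. Ara\'ujo, Ferra and
Ragognette~\cite{afr22} then introduced a class $\mathcal{T}$ of invariant
operators on the product of a compact manifold $T$ and a compact Lie group $G$
(Definition~\ref{def:classT}). Their main theorem says that, for real-analytic
operators in this class, global hypoellipticity implies global
$\gev^s$-hypoellipticity for all $s \geq 1$. Our aim is to reprove it in full
(Theorem~\ref{thm:main}). We do not discuss their results on solvability.

The proof in~\cite{afr22} expands $u$ in the eigenfunctions of the Laplacians
of $T$ and $G$ and treats two regions of frequencies separately. One region
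requires Gevrey wave-front sets, restriction of distributions to the fibers,
De Wilde's closed graph theorem and the structure of DFS spaces. The other is
handled by iterating an a priori inequality along the powers of the Laplacian
of $G$, following~\cite{brccj16}.

We keep the idea of that iteration, but run it along the powers of an operator
that is elliptic on all of $T \times G$. If $P$ has order $r$ and $L$ is a
Laplacian along $G$ that commutes with $P$, then
\begin{equation*}
  Q = P^* P + L^r \quad \text{and} \quad R = P P^* + L^r
\end{equation*}
are elliptic and satisfy $PQ = RP$ (Section~\ref{sec:class}). Hence
$P(Q^k u) = R^k (Pu)$, and the a priori inequality converts bounds for
$R^k(Pu)$ into bounds for $Q^k u$ (Section~\ref{sec:vectors}). No Fourier
expansion, microlocal analysis or topology on $\gev^s$ is needed. Apart from
the usual closed graph theorem and elliptic regularity, we quote only the
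theorem of elliptic iterates. That theorem is also the starting point
of~\cite{afr22}, where it is applied to the Laplace--Beltrami operator.

The operators $Q$ and $R$ are not new. Completing an operator to an elliptic
one by a Laplacian along the orbits is a standard device of equivariant index
theory, going back to Atiyah~\cite{atiyah74}, and this very pair appears for
instance in~\cite{bb20}. Operators that \emph{commute} with an elliptic one
were studied by Greenfield and Wallach~\cite{gw73}, and for those the passage
from smooth to ultradifferentiable hypoellipticity can be found
in~\cite[Section~3]{am21}. Our contribution is the observation that
intertwining serves as well as commutation, and that this covers the whole
class $\mathcal{T}$.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $M$ is a compact real-analytic manifold without boundary. We fix a
real-analytic Riemannian metric on it~\cite{grauert58} and write $\| \cdot \|$
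for the norm of $L^2(M)$. For $s \geq 1$, the space $\gev^s(M)$ consists of the
smooth functions that satisfy, on each compact subset of an analytic chart,
bounds of the form $|\partial^\alpha f| \leq C h^{|\alpha|} \alpha!^s$ for all
$\alpha$. Thus $\gev^1(M)$ is the space of real-analytic functions.

A linear partial differential operator (LPDO) $A$ of order at most $d$, written
locally as $\sum_{|\alpha| \leq d} a_\alpha(y) D^\alpha$ with $D = -i\partial$,
has principal symbol
$\sigma_d(A)(y,\eta) = \sum_{|\alpha| = d} a_\alpha(y) \eta^\alpha$.
It is \emph{elliptic of order $d$} if $\sigma_d(A)(y,\eta) \neq 0$ for
$\eta \neq 0$. Principal symbols multiply under composition. The formal adjoint
$A^*$ has principal symbol $\overline{\sigma_d(A)}$, and it is real-analytic if
$A$ is. If $A$ is elliptic of order $d \geq 1$, then by elliptic regularity in
Sobolev spaces
\begin{equation}
  \label{eq:ellreg}
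  w \in \D'(M), \ A^j w \in L^2(M) \ \ \forall j \in \Z_+
  \quad \Longrightarrow \quad w \in \cinfty(M),
\end{equation}
where $\Z_+ = \{0, 1, 2, \ldots\}$.

\begin{Thm}[Elliptic iterates]
  \label{thm:iterates}
  Let $A$ be a real-analytic LPDO on $M$, elliptic of order $d \geq 1$, and let
  $s \geq 1$. A function $f \in \cinfty(M)$ belongs to $\gev^s(M)$ if and only
  if there exist $C, h > 0$ such that
  \begin{equation}
    \label{eq:vector}
    \| A^k f \| \leq C h^k k!^{ds}, \quad \forall k \in \Z_+.
  \end{equation}
\end{Thm}

This is the theorem of Kotake and Narasimhan~\cite[Theorem~1]{kn62} when
$s = 1$. For general $s$ see~\cite[Chapter~8]{lm73} and~\cite{bcm79},
or~\cite[Theorem~1.4]{bj17} with the weight $\omega(t) = t^{1/s}$. It is usually
stated on open sets of $\R^n$, with $L^2$ norms over compact subsets. The form
above follows on covering $M$ by finitely many compact subsets of charts. A
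smooth $f$ satisfying~\eqref{eq:vector} is called an \emph{$s$-Gevrey vector}
for $A$.

\section{Invariant operators and an elliptic pair}
\label{sec:class}

Let $M = T \times G$, where $T$ is a compact real-analytic manifold and $G$ is a
compact Lie group. An LPDO $P$ on $M$ is \emph{$G$-invariant} if it commutes
with all the translations $u(t,x) \mapsto u(t,gx)$, $g \in G$. Such an operator
preserves the functions that do not depend on $x$, so it induces an LPDO $P_0$
on $T$:
\begin{equation*}
  P(\psi \otimes 1) = (P_0 \psi) \otimes 1, \quad \psi \in \cinfty(T).
\end{equation*}
This is the operator called $P_0$ in~\cite{afr22}, where $P$ is expanded as
$\sum_\alpha P_\alpha \vv{X}^\alpha$ with LPDOs $P_\alpha$ on $T$ and monomials
$\vv{X}^\alpha$ in left-invariant vector fields on $G$. Indeed,
$\vv{X}^\alpha 1 = 0$ for $\alpha \neq 0$.

\begin{Def}[\cite{afr22}]
  \label{def:classT}
  A $G$-invariant LPDO $P$ of order $r$ on $T \times G$ is of
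  \emph{class~$\mathcal{T}$} if $P_0$ is elliptic on $T$, of the same order $r$.
\end{Def}

In product coordinates, $P_0$ is obtained from $P$ by deleting the terms that
contain a derivative in $x$. Therefore, writing $(\tau, \xi)$ for a covector at
$(t,x)$, every $P$ of class $\mathcal{T}$ satisfies
\begin{equation}
  \label{eq:transversal}
  \sigma_r(P)(t,x,\tau,0) = \sigma_r(P_0)(t,\tau) \neq 0,
  \quad \forall \tau \neq 0.
\end{equation}

\begin{Prop}
  \label{prop:pair}
  Let $P$ be a real-analytic LPDO of class~$\mathcal{T}$ and of order
  $r \geq 1$. There exist real-analytic LPDOs $Q, R$ on $T \times G$, both
  elliptic of order $2r$, such that $PQ = RP$.
\end{Prop}

\begin{proof}
  Take a basis $\vv{X}_1, \ldots, \vv{X}_m$ of the Lie algebra of $G$ and set
  \begin{equation*}
    \vv{Z}_j u(t,x) \dfn \frac{\mathrm{d}}{\mathrm{d}\varepsilon}
    \Big|_{\varepsilon = 0} u \big( t, \exp(\varepsilon \vv{X}_j) x \big).
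  \end{equation*}
  These are right-invariant real vector fields on $G$. They are real-analytic
  and span $T_x G$ at every $x$. Since $P$ commutes with translation by
  $\exp(\varepsilon \vv{X}_j)$, differentiation at $\varepsilon = 0$ shows that
  it commutes with $\vv{Z}_j$. Define
  \begin{equation*}
    L \dfn - \sum_{j = 1}^m \vv{Z}_j^2, \qquad
    Q \dfn P^* P + L^r, \qquad
    R \dfn P P^* + L^r.
  \end{equation*}
  Then $PL = LP$, whence $PQ = P P^* P + L^r P = RP$. Moreover
  \begin{equation*}
    \sigma_{2r}(Q) = \sigma_{2r}(R)
    = | \sigma_r(P)(t,x,\tau,\xi) |^2
    + \Big( \sum_{j = 1}^m \langle \xi, \vv{Z}_j(x) \rangle^2 \Big)^r.
  \end{equation*}
  The second term is positive if $\xi \neq 0$. If $\xi = 0$ and $\tau \neq 0$,
  the first is positive by~\eqref{eq:transversal}.
\end{proof}

\subsection{An example}

For $P = \partial_t + a(t) \partial_x$ on the flat torus $S^1 \times S^1$ we get
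$Q = P^* P - \partial_x^2$ and $R - Q = 2i (\operatorname{Im} a)' \partial_x$.
Hence $PQ - QP = (R - Q)P$ is non-zero unless $\operatorname{Im} a$ is constant.
This is the reason for working with two operators rather than one.

\section{Gevrey vectors for intertwined operators}
\label{sec:vectors}

We begin with a form of the standard a priori inequality for globally
hypoelliptic operators.

\begin{Lem}
  \label{lem:apriori}
  Let $P, Q, R$ be LPDOs on $M$, with $P$ globally hypoelliptic and $R$ elliptic
  of positive order. There exist $C_0 > 0$ and $N \in \Z_+$ such that
  \begin{equation}
    \label{eq:apriori}
    \| Q v \| \leq C_0 \Big( \| v \| + \sum_{j = 0}^N \| R^j P v \| \Big),
    \quad \forall v \in \cinfty(M).
  \end{equation}
\end{Lem}

\begin{proof}
  Consider the space
  \begin{equation*}
    E \dfn \{ v \in L^2(M) \st R^j P v \in L^2(M), \ \forall j \in \Z_+ \}
  \end{equation*}
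  with the increasing norms $\| v \| + \sum_{j = 0}^N \| R^j P v \|$,
  $N \in \Z_+$. It is a Fr\'echet space, because $L^2(M)$ is complete and LPDOs
  are continuous on $\D'(M)$. If $v \in E$ then $Pv$ is smooth
  by~\eqref{eq:ellreg}, so $v$ is smooth by global hypoellipticity. Thus
  $E = \cinfty(M)$ as a set, and $Q$ maps $E$ into $L^2(M)$. The graph of this
  map is closed, since $Q$ is continuous on $\D'(M)$. By the closed graph
  theorem the map is continuous, which is~\eqref{eq:apriori}.
\end{proof}

\begin{Prop}
  \label{prop:transfer}
  Let $P, Q, R$ be real-analytic LPDOs on $M$ such that $PQ = RP$, with $Q$ and
  $R$ elliptic of the same order $d \geq 1$. If $P$ is globally hypoelliptic
  then, for every $s \geq 1$, each $u \in \D'(M)$ with $Pu \in \gev^s(M)$
  belongs to $\gev^s(M)$.
\end{Prop}

\begin{proof}
  Put $f \dfn Pu$. As $f$ is smooth, so is $u$. We may therefore
  apply~\eqref{eq:apriori} to $v = Q^k u$, and since $P Q^k u = R^k f$ we obtain
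  \begin{equation}
    \label{eq:recursion}
    \| Q^{k + 1} u \|
    \leq C_0 \Big( \| Q^k u \| + \sum_{j = 0}^N \| R^{k + j} f \| \Big),
    \quad \forall k \in \Z_+.
  \end{equation}
  By Theorem~\ref{thm:iterates}, $f$ is an $s$-Gevrey vector for $R$. Since
  $(k + j)! \leq 2^{k + N} N! \, k!$ for $0 \leq j \leq N$, there are
  $C, h > 0$ such that
  \begin{equation*}
    \sum_{j = 0}^N \| R^{k + j} f \| \leq C h^k k!^{ds},
    \quad \forall k \in \Z_+.
  \end{equation*}
  Enlarge these constants so that $C \geq \| u \|$ and $h \geq 2 C_0$. Then
  $\| Q^k u \| \leq C h^k k!^{ds}$ for every $k$: this holds for $k = 0$, and if
  it holds for some $k$ then~\eqref{eq:recursion} gives
  \begin{equation*}
    \| Q^{k + 1} u \| \leq 2 C_0 C h^k k!^{ds} \leq C h^{k + 1} (k + 1)!^{ds}.
  \end{equation*}
  So $u$ is an $s$-Gevrey vector for $Q$, and $u \in \gev^s(M)$ by
  Theorem~\ref{thm:iterates}.
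\end{proof}

The two propositions together give the theorem of Ara\'ujo, Ferra and
Ragognette.

\begin{Thm}[{\cite[Theorem~4.2]{afr22}}]
  \label{thm:main}
  Suppose that $P$ is a globally hypoelliptic real-analytic LPDO of
  class~$\mathcal{T}$ on $T \times G$. Then, for every $s \geq 1$,
  \begin{equation*}
    u \in \D'(T \times G), \ Pu \in \gev^s(T \times G)
    \quad \Longrightarrow \quad u \in \gev^s(T \times G).
  \end{equation*}
\end{Thm}

\begin{proof}
  If $P$ has order $0$, it is multiplication by a nowhere vanishing
  real-analytic function and the claim is immediate. Otherwise apply
  Proposition~\ref{prop:transfer} to the operators $Q, R$ of
  Proposition~\ref{prop:pair}.
\end{proof}

\subsection{Beyond products}

The product structure served only to provide real-analytic real vector fields
$\vv{Z}_1, \ldots, \vv{Z}_m$ that commute with $P$, and such that $\sigma_r(P)$
does not vanish on any non-zero covector annihilating all of them. Given such
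fields on a compact real-analytic manifold, the formulas in the proof of
Proposition~\ref{prop:pair} again define an elliptic pair with $PQ = RP$. Hence
Theorem~\ref{thm:main} holds, with the same proof, for real-analytic operators
that are invariant under a real-analytic Lie group action, free or not, and
elliptic on the covectors conormal to the orbits. For analytic regularity under
group actions, compare~\cite{christ94}.

\begin{thebibliography}{99}

\bibitem{afr22}
G.~Ara\'ujo, I.~A. Ferra, and L.~F. Ragognette.
Global analytic hypoellipticity and solvability of certain operators subject to
group actions.
{\em Proc. Amer. Math. Soc.}, 150:4771--4783, 2022.
Numbering refers to the preprint arXiv:2111.07165.

\bibitem{atiyah74}
M.~F. Atiyah.
{\em Elliptic operators and compact groups}, volume 401 of
{\em Lecture Notes in Mathematics}. Springer-Verlag, 1974.

\bibitem{am21}
F.~de \'Avila~Silva and E.~C. Machado.
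Global ultradifferentiable hypoellipticity on compact manifolds.
arXiv:2110.12209, 2021.

\bibitem{bb20}
A.~Baldare and M.-T. Benameur.
The index of leafwise $G$-transversally elliptic operators on foliations.
arXiv:2001.02428, 2020.

\bibitem{bj17}
C.~Boiti and D.~Jornet.
A simple proof of Kotake--Narasimhan theorem in some classes of
ultradifferentiable functions.
{\em J. Pseudo-Differ. Oper. Appl.}, 8:297--317, 2017.
Revised version: arXiv:1604.03932.

\bibitem{bcm79}
P.~Bolley, J.~Camus, and C.~Mattera.
Analyticit\'e microlocale et it\'er\'es d'op\'erateurs.
In {\em S\'eminaire Goulaouic--Schwartz (1978/1979)}, Exp. No.~13.
\'Ecole Polytech., Palaiseau, 1979.

\bibitem{brccj16}
N.~Braun~Rodrigues, G.~Chinni, P.~D. Cordaro, and M.~R. Jahnke.
Lower order perturbation and global analytic vectors for a class of globally
analytic hypoelliptic operators.
{\em Proc. Amer. Math. Soc.}, 144(12):5159--5170, 2016.

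\bibitem{christ94}
M.~Christ.
Global analytic hypoellipticity in the presence of symmetry.
{\em Math. Res. Lett.}, 1(5):559--563, 1994.

\bibitem{chim94}
P.~D. Cordaro and A.~A. Himonas.
Global analytic hypoellipticity of a class of degenerate elliptic operators on
the torus.
{\em Math. Res. Lett.}, 1(4):501--510, 1994.

\bibitem{grauert58}
H.~Grauert.
On Levi's problem and the imbedding of real-analytic manifolds.
{\em Ann. of Math. (2)}, 68:460--472, 1958.

\bibitem{gw73}
S.~J. Greenfield and N.~R. Wallach.
Remarks on global hypoellipticity.
{\em Trans. Amer. Math. Soc.}, 183:153--164, 1973.

\bibitem{hp06}
A.~A. Himonas and G.~Petronilho.
On $C^\infty$ and Gevrey regularity of sublaplacians.
{\em Trans. Amer. Math. Soc.}, 358(11):4809--4820, 2006.

\bibitem{kn62}
T.~Kotake and M.~S. Narasimhan.
Regularity theorems for fractional powers of a linear elliptic operator.
{\em Bull. Soc. Math. France}, 90:449--471, 1962.

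\bibitem{lm73}
J.-L. Lions and E.~Magenes.
{\em Non-homogeneous boundary value problems and applications. Vol.~III}.
Springer-Verlag, 1973.

\bibitem{petronilho09}
G.~Petronilho.
On Gevrey solvability and regularity.
{\em Math. Nachr.}, 282(3):470--481, 2009.

\end{thebibliography}

\end{document}
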